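# Algebraic and Real K-theory of Biquaternion Algebras over Real Varieties

Claude

*Autonomous unpublished manuscript*

Let $A$ be an Azumaya algebra on a smooth quasi-projective real variety $V$ of dimension $d$. Over the space $V(\mathbb C)$ it becomes a bundle of matrix algebras with a conjugate-linear involution. Modules over this bundle define a twisted form $KR_A$ of Atiyah's Real $K$-theory [A], [KW2], and there are comparison maps
$$\alpha_n\colon K_n(V,A;\mathbb Z/m)\to KR_A^{-n}(V(\mathbb C);\mathbb Z/m),\qquad m=2^\nu .$$
For $A=\mathcal O_V$, Karoubi and Weibel [KW] proved that $\alpha_n$ is bijective when $n\ge d$. The bound is now known to be $d-1$; see [RØ] and [CM]. One would like to know whether the range $n\ge d$ is valid for every $A$. This is a sharp form, for Azumaya algebras, of the noncommutative Quillen–Lichtenbaum question of Antieau and Heller [AH].

We prove that it is valid whenever $A$ has period $2$ and index at most $4$, in every dimension, and whether or not $V$ has real points (see 4.3). For this class of algebras the bound $d$ cannot be lowered (see A.1). More generally, if the generic Brauer class of $A$ is a sum of $r\ge2$ quaternion classes, then $\alpha_n$ is bijective for $n\ge d+r-2$ (see 4.2). There is a corresponding theorem over any field of characteristic zero (see 4.1).

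This falls short of answering the general question. We do not obtain the range $n\ge d$ for larger index, and we do not treat other periods. Applying the untwisted theorem to a product of $r$ conics already gives the range $n\ge d+r-1$. What is new is one further degree, which for $r=2$ is the last one available.

The closest earlier results are these. Kahn and Levine [KL] constructed a motivic spectral sequence for $K_*(A)$ and analyzed it when the index is prime. Rost (see [Me]) and Calmès [Ca] related $SK_1$ and $SK_2$ of a biquaternion algebra to Galois cohomology. Matsukawa [Ma] has recently studied the comparison over local and global fields. Over global fields his results cover index $4$, provided the algebra splits at the real places.

The proof has two steps. We first identify the highest obstruction to the untwisted comparison with a group of unramified cohomology classes (see 2.1). For complex varieties a link of this kind appears in [AE]. To allow orderings we work modulo the class of $-1$, a familiar device in motivic homotopy theory (compare [BEØ]). We then show that this group vanishes for a product of two conics (see 5.1). For fields without orderings this follows quickly from the exact sequence of Orlov, Vishik and Voevodsky [OVV]. For real fields the group is nonzero for a single conic, and we use the theory of fans of Becker and Bröcker [BB], [Br].

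## §1. Comparing twisted $K$ and $KR$

All fields have characteristic zero. We write $H^n(-)$ for étale cohomology with coefficients $\mathbb Z/2$, and $\operatorname{vcd}F$ for $\operatorname{cd}_2F(\sqrt{-1})$. The symbol $\rho$ denotes the class of $-1$, both in $H^1$ and in $K_1$.

Let $L$ be Bousfield localization with respect to $2$-local complex $K$-theory. It is given by smashing with a fixed spectrum, and it kills $E/2$ whenever the homotopy of $E/2$ is bounded above. For an Azumaya algebra $A$ on a scheme $X$, set
$$\Phi(X,A)=\operatorname{fiber}\bigl(\mathbf K(X,A)/2\to L\mathbf K(X,A)/2\bigr).$$
We omit $A$ from the notation when $A=\mathcal O_X$.

**Lemma 1.1.** *Suppose that $\pi_n\Phi(X,A)=0$ for all $n\ge N$. Then, for $m=2^\nu$, the map $K_n(X,A;\mathbb Z/m)\to\pi_n(L\mathbf K(X,A)/m)$ is injective for $n=N$ and bijective for $n>N$.*

*Proof:* The fiber of the map mod $2^\nu$ is an iterated extension of $\nu$ copies of $\Phi(X,A)$. ∎

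**Lemma 1.2.** (a) *Let $X$ be smooth over a field. If $\pi_n\Phi(k(x),A)=0$ for all $n\ge N$ and all points $x\in X$, then $\pi_n\Phi(X,A)=0$ for all $n\ge N$.*

(b) *Let $C$ be the conic of a quaternion algebra $B$ over $F$, and let $X$ be a smooth $F$-scheme. Then*
$$\Phi(X\times C,A)\simeq\Phi(X,A)\vee\Phi(X,A\otimes B).$$

*Proof:* The spectrum $\Phi$ is the smash product of $\mathbf K$ with a fixed spectrum. For (a), localization and dévissage give a finite filtration of $\mathbf K(X,A)$ whose layers are wedges of the spectra $\mathbf K(k(x),A)$. Part (b) is Quillen's decomposition for a Severi–Brauer scheme [Q, §8.4], applied to $A$-modules. ∎

Now let $V$ be smooth and quasi-projective over $\mathbb R$, and put $G=\operatorname{Gal}(\mathbb C/\mathbb R)$. By [KW, 1.6], $V(\mathbb C)$ has a finite $G$-complex $X_0$ as an equivariant deformation retract. The equivariant continuous sections of $A$ over $X_0$ form a real Banach algebra. We define $\mathbf{KR}_A(V(\mathbb C))$ to be its periodic topological $K$-theory spectrum. Taking continuous sections of an $A$-module gives a map
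$$\alpha\colon\mathbf K(V,A)\to\mathbf{KR}_A(V(\mathbb C)).$$

**Proposition 1.3.** *The map $\alpha$ induces equivalences $L\mathbf K(V,A)/2^\nu\simeq\mathbf{KR}_A(V(\mathbb C))/2^\nu$.*

*Proof:* We may take $\nu=1$. The target is a $KO$-module, so it is $L$-local. If $A=\mathcal O_V$, then $\alpha/2$ is an isomorphism in high degrees by [KW, 4.8], and the result follows.

Suppose that $A$ has degree $s\ge2$, and let $P\to V$ be its Severi–Brauer scheme. Quillen's equivalence
$$\bigvee_{i=0}^{s-1}\mathbf K(V,A^{\otimes i})\simeq\mathbf K(P)$$
is defined by pulling back and tensoring with tautological bundles. The same formula defines a map
$$\bigvee_{i=0}^{s-1}\mathbf{KR}_{A^{\otimes i}}(V(\mathbb C))\to\mathbf{KR}(P(\mathbb C))$$
compatible with $\alpha$.

We claim that this map is an equivalence mod $2$. By Mayer–Vietoris on $X_0$, it suffices to check this over a single orbit. Over a free orbit it is the projective bundle theorem for $KU$. Over a fixed point it is the $L$-localization of Quillen's equivalence for a Severi–Brauer variety over $\mathbb R$. Here we use the untwisted case for that variety, and Suslin's theorem [S] for $\mathbb R$ and $\mathbb H$.

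The untwisted case for $P$ now gives the result on each summand, in particular for $i=1$. ∎

It remains to bound the homotopy of $\Phi$.

## §2. The first obstruction

Let $X$ be a smooth irreducible variety over a field $F$. Write $\mathcal H^j$ for the Zariski sheaf associated to $H^j$. By Bloch–Ogus [BO], $H^0(X,\mathcal H^j)$ is the group of classes in $H^j(F(X))$ whose residues along all divisors of $X$ vanish. Put
$$T^e(X)=\{x\in H^0(X,\mathcal H^e):\rho x=0\}.$$

**Proposition 2.1.** *Let $e\ge1$, and suppose that $\operatorname{vcd}F(X)\le e$. Then $\pi_n\Phi(X)=0$ for $n\ge e-2$, and*
$$\pi_{e-3}\Phi(X)\cong T^e(X).$$

The vanishing statement is the known untwisted theorem. It is the description of the next group that we shall need.

*Proof:* Let $\Phi/\rho$ be the cofiber of $\rho\colon\Sigma\Phi(X)\to\Phi(X)$. We shall show that
$$\pi_n(\Phi/\rho)=0\ \text{ for } n\ge e,\qquad \pi_{e-1}(\Phi/\rho)\cong T^e(X).\tag{2.1.1}$$
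Granting this, multiplication by $\rho$ is injective on $\pi_n\Phi(X)$ for $n\ge e-2$. But $\rho^4=0$ in $K_4(\mathbb Z)$, since $\rho$ is the image of the Hopf map. So these groups vanish, and the long exact sequence then gives $\pi_{e-1}(\Phi/\rho)\cong\pi_{e-3}\Phi(X)$.

To prove (2.1.1) we use the motivic tower $\mathbf K^{(w)}$ of [FS] and [Le], with $\mathbf K^{(w)}=\mathbf K$ for $w\le0$. Its layers are the complexes $\mathbb Z(w)[2w]$, and $\mathbf K^{(w)}(U)$ is $(w-\dim U)$-connective. Multiplication by $\rho$ lifts to compatible maps $\Sigma\mathbf K^{(w-1)}\to\mathbf K^{(w)}$, which induce multiplication by $\rho$ on the layers.

Let $P^{(w)}$ be the cofiber of $\Sigma\mathbf K^{(w-1)}/2\to\mathbf K^{(w)}/2$. Put $P=P^{(0)}$ and $P_w=P/P^{(w)}$. Then $P=\lim P_w$, and $\Phi/\rho$ is the fiber of $P(X)\to LP(X)$. The $w$th layer of this tower is
$$\operatorname{cone}\bigl(\rho\colon\mathbb Z/2(w-1)[-1]\to\mathbb Z/2(w)\bigr)[2w],$$
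where $\mathbb Z/2(-1)=0$.

Let $a$ denote étale hypersheafification, and let $\gamma$ be the double cover of $X$ obtained by adjoining $\sqrt{-1}$. The extension
$$0\to\mathbb Z/2\to\gamma_*\mathbb Z/2\to\mathbb Z/2\to0\tag{2.1.2}$$
has class $\rho$. So $a$ takes the $w$th layer to $\gamma_*\mathbb Z/2[2w]$ if $w\ge1$, and to $\mathbb Z/2$ if $w=0$. Hence $aP_w$ is the Postnikov truncation $\tau_{<2w}aP$.

By [CM, 7.14], $LP$ is an étale hypersheaf. It is the limit of its Postnikov tower, because the cohomological dimension is locally finite. Thus $P(X)\to LP(X)$ factors as
$$\lim P_w(X)\xrightarrow{\ u\ }\lim aP_w(X)\xrightarrow{\ v\ }\lim(\tau_{<2w}LP)(X).$$

By Gabber–Suslin rigidity, the map $\mathbf K/2\to L\mathbf K/2$ is $ku/2\to KU/2$ on étale stalks. Its fiber therefore has homotopy sheaves in degrees $\le-3$. So the fiber of $aP\to LP$ has homotopy sheaves in degrees $\le-1$, and the same holds after applying $\tau_{<2w}$. Sections and limits preserve this bound. Hence the fiber of $v$ has no homotopy in degrees $\ge0$, and it suffices to prove (2.1.1) for the fiber of $u$.

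Let $\varepsilon\colon X_{\rm et}\to X_{\rm zar}$ be the change of sites, and put $R=R\varepsilon_*\mathbb Z/2$. By Voevodsky's theorem [V], $\mathbb Z/2(w)\simeq\tau_{\le w}R$. So the $w$th layer of the fiber of $u$ has homotopy groups
$$\pi_n=H^{2w-1-n}_{\rm zar}(X,\Psi_w),$$
where $\Psi_0=\tau_{\ge1}R$ and
$$\Psi_w=\operatorname{cone}\bigl(\rho\colon(\tau_{\ge w}R)[-1]\to\tau_{\ge w+1}R\bigr),\qquad w\ge1.$$

For $w\ge1$, the complex $\Psi_w$ has cohomology only in degrees $\ge w$, and its $w$th cohomology sheaf is the kernel of $\rho$ on $\mathcal H^w$. By [BO], $R^j\varepsilon_*\gamma_*\mathbb Z/2=0$ for $j>e$. By (2.1.2), the map $\rho\colon\mathcal H^j\to\mathcal H^{j+1}$ is then bijective for $j>e$. So $\Psi_w$ is acyclic for $w>e$.

Only the layers $0\le w\le e$ remain, and the $w$th has no homotopy in degrees $\ge w$. Therefore the fiber of $u$ has none in degrees $\ge e$, and its $\pi_{e-1}$ is $H^e_{\rm zar}(X,\Psi_e)=T^e(X)$. ∎

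## §3. Cohomology of conics

Let $\Omega(E)$ be the space of orderings of a field $E$. Restricting a class $u\in H^n(E)$ to the real closures of $E$ gives a continuous function
$$\operatorname{sgn}u\colon\Omega(E)\to\mathbb Z/2.$$
It vanishes exactly when $u$ is killed by a power of $\rho$ [Ar]. By (2.1.2), multiplication by $\rho$ is injective on $H^n(E)$ for $n>\operatorname{vcd}E$. Hence
$$\operatorname{sgn}\text{ is injective on }H^n(E)\text{ for }n>\operatorname{vcd}E.\tag{3.0}$$

We use the following results from [OVV, Theorems 2.1 and 3.3].

**Theorem 3.1** (Orlov–Vishik–Voevodsky). (a) *If $C$ is a conic over $E$ with class $\theta\in H^2(E)$, the following sequence is exact, where $y$ runs over the closed points of $C$:*
$$\bigoplus_y H^n(E(y))\xrightarrow{\ \operatorname{Cor}\ }H^n(E)\xrightarrow{\ \theta\ }H^{n+2}(E)\to H^{n+2}(E(C)).$$

(b) *The annihilator of a nonzero symbol in $H^*(E)$ is generated in degree one.*

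Let $p\colon C\to\operatorname{Spec}E$ be the projection. The Leray spectral sequence and localization give exact sequences
$$H^{n-3}(E)\to H^n(E)\xrightarrow{\ p^*\ }H^n(C)\xrightarrow{\ p_*\ }H^{n-2}(E),\tag{3.1.1}$$
$$H^{n}(C)\to H^{n}(E(C))\xrightarrow{\ \partial\ }\bigoplus_yH^{n-1}(E(y))\xrightarrow{\ g\ }H^{n+1}(C)\to H^{n+1}(E(C)).\tag{3.1.2}$$
The composite $p_*g$ is the sum $\operatorname{Cor}$ of the corestrictions. In particular $\operatorname{Cor}\circ\,\partial=0$.

**Lemma 3.2.** (a) *If $c\in\bigoplus_yH^n(E(y))$ and $\operatorname{Cor}c=0$, then $g(c)=p^*(\theta u)$ for some $u\in H^n(E)$.*

(b) *If $\theta\ne0$, then $p^*\theta$ is the cycle class of any closed point of degree $2$.*

*Proof:* In (a), $g(c)=p^*u'$ by (3.1.1). The class $u'$ dies in $E(C)$, so it is a multiple of $\theta$ by 3.1(a).

In (b), the kernel of $H^2(C)\to H^2(E(C))$ is $\operatorname{Pic}(C)/2\cong\mathbb Z/2$, and any point of degree $2$ generates it. It contains $p^*\theta$, which is nonzero by (3.1.1). ∎

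**Lemma 3.3.** *Suppose that $\operatorname{vcd}E\le e$. Then every $x\in T^{e+1}(C)$ is the restriction of a class $z\in H^{e+1}(E)$. Moreover, $\operatorname{sgn}z$ vanishes wherever $\operatorname{sgn}\theta$ does.*

*Proof:* Lift $x$ to $\tilde x\in H^{e+1}(C)$, and put $u=p_*\tilde x$. Since $\rho x=0$, the class $\rho\tilde x$ lies in the image of $g$. So $\rho u$ is a sum of corestrictions from points of $C$, and $\rho\theta u=0$. As $\theta u$ has degree $e+1$, it follows that $\theta u=0$.

By 3.1(a) we may change $\tilde x$ by an element in the image of $g$ so that $p_*\tilde x=0$. Then $\tilde x=p^*z$ by (3.1.1).

An ordering at which $\operatorname{sgn}\theta$ vanishes extends to $E(C)$. Since $\operatorname{sgn}x=0$, the last assertion follows. ∎

## §4. The main theorem

The next result depends on Theorem 5.1, whose proof occupies §§5–6.

**Theorem 4.1.** *Let $F$ be a field of characteristic zero with $\operatorname{vcd}F\le d$. Let $A$ be Brauer equivalent to a tensor product of $r\ge2$ quaternion algebras, some of which may be split. Then*
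$$\pi_n\Phi(F,A)=0\qquad\text{for all } n\ge d+r-3.$$

*Proof:* Suppose first that $r=2$, and let $X=C_1\times C_2$ be the product of the two conics. By 1.2(b), $\Phi(F,A)$ is a summand of $\Phi(X)$. We apply 2.1 with $e=d+2$. It shows that $\pi_n\Phi(X)=0$ for $n\ge d$, and that $\pi_{d-1}\Phi(X)\cong T^{d+2}(X)$. The latter group is zero by Theorem 5.1.

If $r>2$, write $A\sim A'\otimes B$, where $B$ is a quaternion algebra with conic $C$ and $A'$ has $r-1$ quaternion factors. All residue fields of $C$ have $\operatorname{vcd}\le d+1$. By induction and 1.2(a), $\pi_n\Phi(C,A')=0$ for $n\ge(d+1)+(r-1)-3$. By 1.2(b), $\Phi(F,A)$ is a summand of $\Phi(C,A')$. ∎

**Main Theorem 4.2.** *Let $V$ be a smooth irreducible quasi-projective variety of dimension $d$ over $\mathbb R$. Let $A$ be an Azumaya algebra on $V$ whose class over $\mathbb R(V)$ is a sum of $r\ge2$ quaternion classes. For $m=2^\nu$, the map*
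$$\alpha_n\colon K_n(V,A;\mathbb Z/m)\to KR_A^{-n}(V(\mathbb C);\mathbb Z/m)$$
*is bijective for $n\ge d+r-2$ and injective for $n=d+r-3$.*

*Proof:* Let $x\in V$. A regular system of parameters at $x$ defines a specialization homomorphism of graded rings $H^*(\mathbb R(V))\to H^*(k(x))$. It sends the generic class of $A$ to the class of the fiber of $A$ at $x$. So that fiber is also a sum of $r$ quaternion classes.

Since $\operatorname{vcd}k(x)\le d$, Theorem 4.1 and Lemma 1.2(a) show that $\pi_n\Phi(V,A)=0$ for $n\ge d+r-3$. Now apply 1.1 and 1.3. ∎

**Corollary 4.3.** *If $A$ has period at most $2$ and index at most $4$ over $\mathbb R(V)$, then $\alpha_n$ is bijective for $n\ge d$ and injective for $n=d-1$. When $d\le2$, this applies to every $A$ of period $2$.*

*Proof:* By Albert's theorem, such a class is a sum of two quaternion classes. If $d\le2$, a class of period $2$ has index at most $2$ after adjoining $\sqrt{-1}$, by Tsen's theorem and de Jong's theorem [dJ]. So its index is at most $4$. ∎

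**Corollary 4.4.** *If $A$ has degree $2$ and $m=2^\nu$, then*
$$K_n(V,A\otimes_{\mathbb R}\mathbb H;\mathbb Z/m)\cong K_{n+4}(V,A;\mathbb Z/m),\qquad n\ge d.$$

*Proof:* Corollary 4.3 applies to both algebras. Tensoring a real Banach algebra with $\mathbb H$ shifts its topological $K$-theory by $4$. ∎

## §5. Products of two conics

In this section and the next, $C_1$ and $C_2$ are conics over $F$, with classes $\theta_1,\theta_2\in H^2(F)$. For an extension $E/F$, let $\Omega_i(E)\subset\Omega(E)$ be the set where $\operatorname{sgn}\theta_i=1$.

**Theorem 5.1.** *If $\operatorname{vcd}F\le d$, then $T^{d+2}(C_1\times C_2)=0$.*

We deduce this from a statement about the single conic $C_2$.

**Proposition 5.2.** *Suppose that $\operatorname{vcd}F\le d$, and put $E=F(C_2)$. Let $z\in H^{d+2}(E)$ satisfy:*

(i) *$\operatorname{sgn}z$ vanishes outside $\Omega_1(E)$;*

(ii) *for every closed point $y$ of $C_2$, the residue $\partial_yz$ is a multiple of $\theta_1$.*

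*Then $z$ is a multiple of $\theta_1$.*

*Proof of 5.1, assuming 5.2:* Let $x\in T^{d+2}(C_1\times C_2)$. Apply 3.3 to the conic $C_1$ over $E$, with $e=d+1$. It shows that $x$ is the restriction of a class $z\in H^{d+2}(E)$ satisfying (i).

The residue of $x$ along $C_1\times y$ is the restriction of $\partial_yz$ to $F(y)(C_1)$. This residue is zero, so (ii) holds by 3.1(a). Hence $z$ is a multiple of $\theta_1$, and it dies in $E(C_1)$. ∎

If $F$ has no orderings then $H^{d+2}(E)=0$, and 5.2 is trivial. In the rest of this section we prove 5.2 for the simplest fields that do have orderings.

Call $F$ a *fan field of rank $k$* if its absolute Galois group is $M\rtimes\langle\sigma\rangle$, where $M\cong\mathbb Z_2^k$ and $\sigma$ is an involution acting on $M$ by $-1$. Every element outside $M$ is an involution. So $M$ is the Galois group of $F(\sqrt{-1})$, and $\operatorname{vcd}F=k$. A finite extension of $F$ which has an ordering is again a fan field.

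**Lemma 5.3.** *Let $F$ be a fan field of rank $k$. Then $\Omega(F)$ is an affine space of dimension $k$ over $\mathbb F_2$, and $\operatorname{sgn}$ identifies $H^n(F)$ with the polynomial functions of degree at most $n$.*

*Proof:* Orderings correspond to conjugacy classes of involutions, and hence to elements of $M/2M$. A basis $t_1,\dots,t_k$ of $H^1(M)$ extends to characters vanishing on $\sigma$. So the Hochschild–Serre spectral sequence degenerates, and $H^n(F)$ has the basis
$$\rho^{\,n-|I|}\prod_{i\in I}t_i,\qquad |I|\le n.$$
The functions $\operatorname{sgn}t_i$ are the coordinates on $M/2M$, and $\operatorname{sgn}\rho=1$. ∎

In particular each $\Omega_i(F)$ is an affine subspace, possibly empty, since $\theta_i$ is a product of two classes of degree one.

Let $S\subset\Omega(F)$ be a nonempty affine subspace of codimension $j$. By 5.3 it is defined by inequalities $a_1>0,\dots,a_j>0$, with $a_i\in F^\times$. The field
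$$F_S=F(\sqrt{a_1},\dots,\sqrt{a_j})$$
is a fan field, and all of its orderings lie over $S$. By the projection formula, the corestriction of $\prod(\sqrt{a_i})$ is $\prod(-a_i)$, whose sign is the indicator function $1_S$. Therefore
$$\text{for } n\ge\operatorname{codim}S,\text{ the class }1_S\in H^n(F)\text{ is a corestriction from }F_S.\tag{5.3.1}$$

**Lemma 5.4.** *Let $F$ be a fan field of rank $k\le d$, and let $u\in H^{d-1}(F)$.*

(a) *The class $u$ is a sum of corestrictions from finite extensions $K$ such that $K(\sqrt{-1})$ splits both $\theta_1$ and $\theta_2$.*

(b) *If $\theta_1u=\theta_2u=0$, then $u$ is a sum of corestrictions from finite extensions which split both $\theta_1$ and $\theta_2$.*

*Proof:* We may assume that $d\ge1$.

(a) If $k<d$, write $u$ as a sum of indicator functions of points. If $k=d$, each monomial in $u$ is the indicator function of a subspace of positive dimension, and hence a sum of indicator functions of lines. In both cases $u$ is a sum of classes $1_S$ with $\dim S\le1$ and $\operatorname{codim}S\le d-1$.

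Every function on such an $S$ is affine. By 5.3 applied to $F_S$, each $\theta_i$ is therefore a multiple of $\rho$ over $F_S$. Now use (5.3.1).

(b) The polynomial $u$ vanishes on $\Omega_1\cup\Omega_2$. We claim that it is a sum of functions $1_S$, where $S$ has codimension at most $d-1$ and is disjoint from $\Omega_1\cup\Omega_2$. Then $F_S$ splits both classes by 5.3, and (5.3.1) finishes the proof.

Suppose that $\Omega_1$ and $\Omega_2$ meet, or that one of them is empty. Choose coordinates in which each nonempty $\Omega_i$ is defined by the vanishing of some of the coordinates. Then every squarefree monomial occurring in $u$ vanishes on $\Omega_1\cup\Omega_2$, and the claim follows.

Otherwise we can choose coordinates $t_0,\dots,t_{k-1}$ such that
$$\Omega_1=\{t_0=0,\ t_i=0\text{ for }i\in I\},\qquad \Omega_2=\{t_0=1,\ t_j=0\text{ for }j\in J\},$$
with $I,J\subset\{1,\dots,k-1\}$. Write $u=\sum_\mu\ell_\mu(t_0)\,\mu$, where $\mu$ runs over the squarefree monomials in $t_1,\dots,t_{k-1}$ and each $\ell_\mu$ is affine. Each term has degree at most $d-1$.

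Vanishing on $\Omega_1$ means that $\ell_\mu(0)=0$ whenever $\mu$ involves no variable from $I$. Vanishing on $\Omega_2$ means that $\ell_\mu(1)=0$ whenever $\mu$ involves no variable from $J$. So each term vanishes on both subspaces. Each nonzero term is the indicator function of an affine subspace whose codimension is the degree of that term. ∎

**Lemma 5.5.** *Proposition 5.2 holds when $F$ is a fan field.*

*Proof:* We use the notation of §3 for the conic $C_2$. By (ii), $\partial z=\theta_1c$ for some $c\in\bigoplus_yH^{d-1}(F(y))$. We are free to change $c$ by any family killed by $\theta_1$.

Such families arise as follows. Let $K/F$ be a finite extension splitting $\theta_1$, let $\operatorname{Spec}K\to C_2$ be a point with image $y$, and let $u'\in H^{d-1}(K)$. Then the family whose only entry is $\operatorname{Cor}_{K/F(y)}u'$ is killed by $\theta_1$. Call sums of these families *negligible*.

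Put $u=\operatorname{Cor}c$. Then $\theta_1u=\operatorname{Cor}\partial z=0$. Also $\theta_2u=0$, because every $F(y)$ splits $\theta_2$. By 5.4(b), $u$ is the corestriction of a negligible family. So we may assume that $\operatorname{Cor}c=0$.

By 3.2(a) we now have $g(c)=p^*(\theta_2v)$, with $v\in H^{d-1}(F)$. Using 5.4(a), write $v$ as a sum of terms $\operatorname{Cor}_{K/F}v'$. If $K$ splits $\theta_2$, the term contributes nothing to $g(c)$. Otherwise $C_2\times_FK$ has a closed point of degree $2$ with residue field $K(\sqrt{-1})$, and this field splits $\theta_1$. By 3.2(b), the contribution of the term is then the image under $g$ of a negligible family. So we may assume that $g(c)=0$.

By (3.1.2), $c=\partial w$ for some $w\in H^d(E)$. The class $z'=z-\theta_1w$ is unramified on $C_2$ and still satisfies (i).

Over a real closure of $F$, the conic $C_2$ is either a projective line, on which unramified classes are constant, or a curve whose function field has no orderings. So $\operatorname{sgn}z'$ is the pullback of a function on $\Omega(F)$. Since $F$ has rank at most $d$, that function is $\operatorname{sgn}w'$ for some $w'\in H^d(F)$. By (i) and (3.0), $z'=\theta_1w'$. ∎

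## §6. Reduction to fans

We regard orderings of a field $E$ as characters $E^\times\to\{\pm1\}$. A *finite fan* is a nonempty finite set of orderings which is closed under products of three elements. We use two classical theorems; proofs of both are in [Lam].

*The representation theorem* [BB]. Let $\Omega'\subset\Omega(E)$ be the set of orderings at which some given elements are positive. A continuous function $h\colon\Omega'\to\mathbb Z$ is the signature of a quadratic form over $E$ if and only if
$$\sum_{P\in\Delta}h(P)\equiv0\pmod{|\Delta|}$$
for every finite fan $\Delta\subset\Omega'$.

*The trivialization theorem* [Br]. For every finite fan $\Delta$ there is a valuation of $E$, possibly trivial, which is compatible with all orderings in $\Delta$, and such that they induce at most two orderings on the residue field.

The first step in the next proof is a case of Lam's conjecture; compare [DM].

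**Lemma 6.1.** *Let $E/F$ be an extension, and let $f\colon\Omega_1(E)\to\mathbb Z/2$ be continuous. Suppose that $f$ is not the restriction of $\operatorname{sgn}w$ for any $w\in H^d(E)$. Then there is a finite fan $\Delta\subset\Omega_1(E)$ such that*
$$2^d\cdot\#\{P\in\Delta:f(P)=1\}\not\equiv0\pmod{|\Delta|}.$$

*Proof:* The hypothesis implies that $\Omega_1(E)$ is nonempty. Let $I$ be the fundamental ideal of the Witt ring of $E$, and let $e_n\colon I^n/I^{n+1}\cong H^n(E)$ be the isomorphism of [OVV]. For $\varphi\in I^n$, the function $\operatorname{sgn}e_n(\varphi)$ is $2^{-n}$ times the signature of $\varphi$, reduced mod $2$.

We first show that a form $\varphi$ whose signature on $\Omega_1(E)$ is divisible by $2^d$ has the same signature there as some form in $I^d$. Suppose that $\varphi\in I^n$ with $n<d$. Then $\operatorname{sgn}e_n(\varphi)$ vanishes on $\Omega_1(E)$. So $e_n(\varphi)$ is killed by the nonzero symbol $\rho^N\theta_1$ for large $N$.

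By 3.1(b), $e_n(\varphi)=\sum(a_j)u_j$, where each $a_j$ is positive on $\Omega_1(E)$. Lift each $u_j$ to $\varphi_j\in I^{n-1}$. Subtracting $\sum\langle1,-a_j\rangle\varphi_j$ moves $\varphi$ into $I^{n+1}$ without changing its signature on $\Omega_1(E)$. Induction on $n$ proves the assertion.

Now suppose that no fan as in the statement exists. Regard $f$ as taking the integer values $0$ and $1$. By the representation theorem, $2^df$ is the signature of a form $\varphi$, which we may take in $I^d$. Then $f$ is the restriction of $\operatorname{sgn}e_d(\varphi)$, contrary to hypothesis. ∎

**Lemma 6.2.** *Let $\Delta$ be a finite fan of a field $E$ with $\operatorname{vcd}E<\infty$. Then there is a fan field $E'$, algebraic over $E$, and an affine subspace of $\Omega(E')$ which maps bijectively onto $\Delta$.*

*Proof:* Choose a valuation as in the trivialization theorem. Let $\Gamma$ be its value group, $\kappa$ its residue field, and $P_1,P_2$ the induced orderings.

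Choose involutions $\sigma_1,\sigma_2$ corresponding to $P_1,P_2$ in a single Sylow $2$-subgroup of the absolute Galois group of $\kappa$. Take them equal if $P_1=P_2$. Let $D$ be the closed subgroup they generate. The element $\sigma_1\sigma_2$ is inverted by $\sigma_1$, and it fixes all roots of unity. So the closed subgroup $Z$ that it generates is trivial or isomorphic to $\mathbb Z_2$.

Since $\kappa$ has characteristic zero, the absolute Galois group of the henselization of $E$ is a split extension of that of $\kappa$ by an abelian inertia group. The action on inertia is through the cyclotomic character. Let $J$ be the pro-$2$ part of the inertia group, and let $E'$ be the fixed field of
$$J\rtimes D=(J\times Z)\rtimes\langle\sigma_1\rangle.$$
Then $E'$ is a fan field, whose rank is finite because $\operatorname{vcd}E$ is. Its value group is $\Gamma\otimes\mathbb Z_{(2)}$, and its residue field $\kappa'$ is the fixed field of $D$.

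The square classes of $\kappa'$ are generated by $-1$ and, if $P_1\ne P_2$, by an element of $\kappa$ having different signs at $P_1$ and $P_2$. Hence $E^\times\to H^1(E')$ is onto, and $\Omega(E')\to\Omega(E)$ is injective. Its image contains $\Delta$ by the Baer–Krull theorem. The preimage of $\Delta$ is closed under sums of three points, so it is an affine subspace. ∎

*Proof of 5.2:* Suppose that $z$ is not a multiple of $\theta_1$. By (i) and (3.0), the restriction $f$ of $\operatorname{sgn}z$ to $\Omega_1(E)$ satisfies the hypothesis of 6.1. Let $\Delta$ be the resulting fan, and choose $E'$ as in 6.2.

The rank of $E'$ is at most $\operatorname{vcd}E\le d+1$. So $|\Delta|$ is a power of $2$ not exceeding $2^{d+1}$. The conclusion of 6.1 then forces $|\Delta|=2^{d+1}$, and shows that $f$ takes the value $1$ at an odd number of points of $\Delta$.

Let $F'$ be the algebraic closure of $F$ in $E'$. Its absolute Galois group is the image of the group $M\rtimes\langle\sigma\rangle$ of $E'$. The image of $M$ is torsion-free because it fixes $\sqrt{-1}$. The image of $\sigma$ is an involution which inverts it. So $F'$ is a fan field, of rank at most $d$.

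Conditions (i) and (ii) persist over $F'$. By 5.5, $z$ becomes a multiple of $\theta_1$ over $F'(C_2)$, and hence over $E'$. By 5.3, $f$ is therefore a polynomial function of degree at most $d$ on the $(d+1)$-dimensional affine space $\Delta$. Such a function takes the value $1$ an even number of times. This is a contradiction. ∎

## Appendix A. Calculations

**Example A.1.** The bound in 4.3 is optimal in every dimension. Take $V=\mathbb G_m^d$ and $A=\mathcal O_V\otimes\mathbb H$. By the Fundamental Theorem, $\Sigma^d\mathbf K(\mathbb H)$ is a summand of $\mathbf K(V,A)$. By 1.3, the map $\alpha_{d-1}$ for $m=2$ has as a summand the map
$$0=K_{-1}(\mathbb H;\mathbb Z/2)\to\pi_{-1}(KSp/2).$$
Since $\pi_{-2}KSp\cong\pi_2KO\cong\mathbb Z/2$, the target is nonzero. So $\alpha_{d-1}$ is not onto.

When $d=0$ this agrees with 2.1. For the conic $Q$ without real points, $\rho$ is a nonzero element of $T^1(Q)$. Thus 5.1 has no analogue for a single conic over a real field.

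**Example A.2.** Let $Y\to V$ be a smooth bundle of three-dimensional quadrics, with $V$ as in 4.2. By Swan's theorem [Sw], the $K$-theory of the fiber over a point $x$ is $\mathbf K(k(x))^3\vee\mathbf K(C_0)$. Here the even Clifford algebra $C_0$ is a biquaternion algebra.

Filter $\Phi(Y)$ by the points of $V$, and apply 4.1 to each fiber. By 1.1 and 1.3 we obtain
$$K_n(Y;\mathbb Z/2^\nu)\cong KR^{-n}(Y(\mathbb C);\mathbb Z/2^\nu),\qquad n\ge\dim Y-3.$$

**Example A.3.** The shift by $4$ in Corollary 4.4 really does change the algebra, even in the absence of real points. Let $Y$ be the quadric $x_1^2+\dots+x_5^2=0$. Then $C_0\cong M_2(\mathbb H)$, so for $n\ge0$
$$K_n(Y;\mathbb Z/2)\cong\pi_n(KO/2)^3\oplus\pi_{n+4}(KO/2).$$
This group has order $8$ when $n\equiv1\pmod 8$, and order $2$ when $n\equiv5\pmod8$. So the $4$-periodicity asserted in [KW, 1.8] and in the last sentence of [KW, 4.7] fails in general. The comparison theorem [KW, 4.8], which we used in 1.3, does not depend on it.

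## References

[A] M. Atiyah, *K-theory and reality*, Quart. J. Math. 17 (1966), 367–386.

[AE] N. Addington and E. Elmanto, *The Quillen–Lichtenbaum dimension of complex varieties*, preprint, 2023.

[AH] B. Antieau and J. Heller, *Some remarks on topological K-theory of dg categories*, Proc. AMS 146 (2018), 4211–4219.

[Ar] J. Arason, *Primideale im graduierten Wittring und im mod 2 Cohomologiering*, Math. Z. 145 (1975), 139–143.

[BB] E. Becker and L. Bröcker, *On the description of the reduced Witt ring*, J. Algebra 52 (1978), 328–346.

[BEØ] T. Bachmann, E. Elmanto and P. A. Østvær, *Stable motivic invariants are eventually étale local*, preprint, 2020.

[BO] S. Bloch and A. Ogus, *Gersten's conjecture and the homology of schemes*, Ann. Sci. Éc. Norm. Sup. 7 (1974), 181–201.

[Br] L. Bröcker, *Characterization of fans and hereditarily pythagorean fields*, Math. Z. 151 (1976), 149–163.

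[Ca] B. Calmès, *$SK_2$ d'une algèbre de biquaternions et cohomologie galoisienne*, thesis, Université Paris 7, 2002.

[CM] D. Clausen and A. Mathew, *Hyperdescent and étale K-theory*, Invent. Math. 225 (2021), 981–1076.

[dJ] A. J. de Jong, *The period-index problem for the Brauer group of an algebraic surface*, Duke Math. J. 123 (2004), 71–94.

[DM] M. Dickmann and F. Miraglia, *Lam's conjecture*, Algebra Colloq. 10 (2003), 149–176.

[FS] E. Friedlander and A. Suslin, *The spectral sequence relating algebraic K-theory to motivic cohomology*, Ann. Sci. Éc. Norm. Sup. 35 (2002), 773–875.

[KL] B. Kahn and M. Levine, *Motives of Azumaya algebras*, J. Inst. Math. Jussieu 9 (2010), 481–599.

[KW] M. Karoubi and C. Weibel, *Algebraic and Real K-theory of Real varieties*, Topology 42 (2003), 715–742.

[KW2] M. Karoubi and C. Weibel, *Twisted K-theory, Real $\mathcal A$-bundles and Grothendieck–Witt groups*, arXiv:1509.07991.

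[Lam] T. Y. Lam, *Orderings, Valuations and Quadratic Forms*, CBMS Regional Conference Series 52, AMS, 1983.

[Le] M. Levine, *The homotopy coniveau tower*, J. Topology 1 (2008), 217–267.

[Ma] H. Matsukawa, *Twisted K-theory and reduced norms over global and higher local fields*, arXiv:2611.29825.

[Me] A. Merkurjev, *K-theory of simple algebras and algebraic groups*, Proc. Sympos. Pure Math. 58, Part 1 (1995), 65–83.

[OVV] D. Orlov, A. Vishik and V. Voevodsky, *An exact sequence for $K^M_*/2$ with applications to quadratic forms*, Annals of Math. 165 (2007), 1–13.

[Q] D. Quillen, *Higher algebraic K-theory: I*, Lecture Notes in Math. 341, Springer-Verlag, 1973.

[RØ] A. Rosenschon and P. A. Østvær, *The homotopy limit problem for two-primary algebraic K-theory*, Topology 44 (2005), 1159–1179.

[S] A. Suslin, *On the K-theory of local fields*, J. Pure Appl. Algebra 34 (1984), 301–318.

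[Sw] R. Swan, *K-theory of quadric hypersurfaces*, Annals of Math. 122 (1985), 113–153.

[V] V. Voevodsky, *Motivic cohomology with $\mathbb Z/2$-coefficients*, Publ. Math. IHÉS 98 (2003), 59–104.
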